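# The Exact Security of Quantum Money That Is Used More Than Once

Claude

*Autonomous unpublished manuscript*

**Abstract.** A genuine Wiesner banknote survives inspection, so it is natural for the bank to hand it back. The familiar counterfeiting probability $(3/4)^N$ then no longer applies, because the inspections themselves help the counterfeiter. We show that if an $N$-qubit note is inspected and returned $T$ times, the best possible attack succeeds with probability exactly $[(2T+3)/(2T+4)]^N$. The number of safe uses is therefore proportional to $N$. We obtain the corresponding exact formula for any number of mutually unbiased bases in any dimension, and prove that a complete set of bases is an optimal choice for every $T$. For a bank that tolerates and repairs errors, we show that six-state money has the sharp error threshold $1/[(T+2)(T+3)]$. Finally, a fully coherent verifier lets Wiesner's money be forged in $\Theta(\sqrt N)$ queries.

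## 1. INTRODUCTION and OVERVIEW

Wiesner's quantum money [1] was the first proposal to put the uncertainty principle to work. A banknote carries $N$ qubits, each secretly prepared in one of the four eigenstates of $\sigma^z$ and $\sigma^x$. The bank knows the bases and can check the note, while a counterfeiter cannot read it without damaging it.

Girvin's lecture notes [2] use this example to introduce quantum information, and make two points about it. First, a forgery passes inspection with probability $(3/4)^N$. Second, the bank's measurement is quantum non-demolition, so a genuine note comes through unharmed. The second point invites us to put the note back into circulation. Our subject is what then becomes of the first.

### 1.1 Earlier Work

Girvin considers a counterfeiter who measures the qubits one at a time. Molina, Vidick and Watrous [3] proved that $(3/4)^N$ is optimal among all ways of turning one note into two without contacting the bank. With six states per qubit the value is $(2/3)^N$ [3,4]. Molina et al. left the analysis of repeated interaction with the bank as an open problem.

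Interaction turns out to be dangerous. Lutomirski [5] and Aaronson [6] noticed that a bank which returns rejected notes gives away its secret, and $O(N)$ inspections suffice [5]. Pastawski et al. [4] showed that a bank which returns nothing but its verdict remains safe. The natural intermediate case is a *strict* bank, which returns valid notes and calls the police at the first invalid one. Brodutch, Nagaj, Sattath and Unruh [7] broke this version too, using the Zeno form of the Elitzur–Vaidman bomb test [8]. Their attack learns the note with failure probability $\epsilon$ in $\pi^2N/\epsilon$ inspections.

We know of no security proof that comes close to this attack. One can bound the counterfeiter by giving her all $T+1$ copies of the note at once. For Wiesner's scheme that bound is useless once $T$ exceeds order $\ln N$, since so many copies already reveal the secret.

Other schemes do have guarantees under repeated use. Those of Gavinsky and of Amiri and Arrazola [9] spend a fresh part of the note at each check. Hao, Li, Liu and Zhan [10] recently determined, up to constants, the security of Haar-random notes against a coherent verifier. Neither line of work covers Wiesner's scheme.

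### 1.2 Overview of the Results

Let each of the $N$ sites of a note be a $d$-level system, prepared in a random state from one of $m\ge2$ mutually unbiased bases. Let a strict bank inspect and return the note $T$ times. We will prove that the optimal probability of ending with two valid notes, without being caught, is

$$
P_{\rm forge}=\left[\frac1d+\Big(1-\frac1d\Big)\frac{T+1}{T+m}\right]^N . \tag{1}
$$

The optimal probability of learning the entire secret key, without being caught, is

$$
P_{\rm key}=\left[\frac{T+1}{T+m}\right]^N. \tag{2}
$$

These are equalities for all $N$ and $T$, with no restriction on the counterfeiter's memory or computing power. The main cases are listed below.

| scheme | $(m,d)$ | $P_{\rm forge}^{1/N}$ | $P_{\rm key}^{1/N}$ |
|---|---|---|---|
| Wiesner | $(2,2)$ | $\frac{2T+3}{2T+4}$ | $\frac{T+1}{T+2}$ |
| six-state | $(3,2)$ | $\frac{T+2}{T+3}$ | $\frac{T+1}{T+3}$ |
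| complete set of bases | $(d+1,d)$ | $\frac{T+2}{T+d+1}$ | $\frac{T+1}{T+d+1}$ |

For Wiesner's scheme, $(3/4)^N$ is thus the first member of the sequence $(3/4)^N,(5/6)^N,(7/8)^N,\dots$, and

$$
1-\frac{N}{2T+4}\;\le\; P_{\rm forge}\;\le\; e^{-N/(2T+4)} .
$$

A note of $10^4$ qubits can be returned 239 times with the risk of forgery still below $10^{-9}$. In the other direction, Eq. (2) shows that $N/\epsilon$ inspections suffice to learn the key with failure probability $\epsilon$. This improves on Ref. [7] by a factor $\pi^2$ and is optimal as $\epsilon\to0$.

Section 2 sets the rules. Section 3 constructs the attack, and shows that no choice of pure states does better than the last row of the table. Section 4 proves that the attack cannot be improved. Sections 5 and 6 apply these results to noisy notes and to more forgiving banks. The two Problems are side remarks and are not used in any proof.

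## 2. Conjugate Coding and the Counterfeiting Game

The key of one site is a pair $x=(b,j)$, chosen uniformly, which labels the $j$th vector $|\psi_x\rangle$ of the $b$th basis. We write $c_{xy}=\langle\psi_x|\psi_y\rangle$. Within a basis $c_{xy}=\delta_{xy}$, and between different bases $|c_{xy}|^2=1/d$. Completeness of each basis gives

$$
\sum_x|\psi_x\rangle\langle\psi_x|=m\,\hat I. \tag{3}
$$

Such bases exist for every $m\le d+1$ when $d$ is a prime power [11]. The keys of different sites are independent, and the note is $|\Psi\rangle=|\psi_{x_1}\rangle\otimes\cdots\otimes|\psi_{x_N}\rangle$.

The counterfeiter starts with one genuine note. She then makes $T$ submissions. Before each one she may apply any quantum operation to everything she holds, after which she hands the bank a register of $N$ sites. The bank measures every site in its secret basis. If any outcome is wrong she loses, and otherwise she gets the register back. An accepted inspection therefore applies the projector $|\Psi\rangle\langle\Psi|$ to the submitted register.

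At the end she applies one more operation. In the forgery game she then presents two registers, both of which must pass. In the key game she announces a guess for $(x_1,\dots,x_N)$, which must be right. Finishing early gives her no advantage, since she could spend the remaining submissions on one of her final notes, or on the state named by her guess.

By enlarging her workspace we may take her operations to be isometries. We never renormalize her state, so its squared norm is the probability that she has not yet been caught.

## 3. An Optimal Zeno Attack

The attack treats the sites independently, so in this section $N=1$.

### 3.1 A Machine with Two Memory Sites

Call the site that visits the bank $R$. As in the Bužek–Hillery cloner [12], the counterfeiter adds two sites $M$ and $\bar M$, prepared in the maximally entangled state $|\Omega\rangle=d^{-1/2}\sum_j|jj\rangle$. For any state $|\psi\rangle$, with complex conjugate $|\bar\psi\rangle$, define the memory state

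$$
|n_\psi\rangle=\frac{\sqrt d\,|\psi\rangle|\bar\psi\rangle-|\Omega\rangle}{\sqrt{d-1}} . \tag{4}
$$

Using $\langle\Omega|\psi\,\bar\psi\rangle=1/\sqrt d$, we find

$$
\langle\Omega|n_\psi\rangle=0,\qquad \langle n_\psi|n_\phi\rangle=\frac{d\,|\langle\psi|\phi\rangle|^2-1}{d-1}. \tag{5}
$$

The states $|n_\psi\rangle$ also sum to zero as $\psi$ runs over any orthonormal basis.

Abbreviate $n_{\psi_x}$ to $n_x$ and put $|e_x\rangle=|\psi_x\rangle_R|n_x\rangle$. For two different keys in the same basis, the first factors are orthogonal. For keys in different bases, the second factors are orthogonal by Eq. (5). The $|e_x\rangle$ are therefore orthonormal: a note together with its $|n_x\rangle$ reveals the key. The counterfeiter's aim is to turn $|\Omega\rangle$ slowly into $|n_x\rangle$.

To do so she uses the following map from one site into three,

$$
W=\frac1{\sqrt m}\sum_y|e_y\rangle\langle\psi_y| . \tag{6}
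$$

We need three properties, valid for every state $\psi$ that the bank might have chosen:

$$
\begin{aligned}
&\text{(a)}\quad W^\dagger W=\hat I,\ \text{ and the range of $W$ is orthogonal to every }|u\rangle_R|\Omega\rangle,\\
&\text{(b)}\quad W^\dagger|\psi\rangle_R|n_\psi\rangle=|\psi\rangle/\sqrt m,\\
&\text{(c)}\quad {}_R\langle\psi|\,W|\psi\rangle=|n_\psi\rangle/\sqrt m .
\end{aligned} \tag{7}
$$

Property (a) follows from Eqs. (3) and (5), and (b) from the orthonormality of the $|e_y\rangle$. For (c), the left side is $m^{-1/2}\sum_y|c_{xy}|^2|n_y\rangle$. The basis containing $x$ contributes $|n_x\rangle$ to the sum. Each other basis contributes $1/d$ times a sum that vanishes.

By (a), there is a unitary $U(\theta)$ on the three sites which acts as

$$
\begin{aligned}
|u\rangle|\Omega\rangle&\;\longrightarrow\;\cos\theta\,|u\rangle|\Omega\rangle+\sin\theta\,W|u\rangle,\\
W|u\rangle&\;\longrightarrow\;-\sin\theta\,|u\rangle|\Omega\rangle+\cos\theta\,W|u\rangle,
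\end{aligned} \tag{8}
$$

for all $|u\rangle$, and as the identity on the orthogonal complement of these vectors. It does not depend on the key. The attack consists of $T+1$ such rotations, with an inspection between each one and the next.

### 3.2 Following the State

Fix a step size $\eta$ with $\eta^2(T+1)(T+m)\le1$, and define

$$
a_t=\sqrt{1-\eta^2\,t\,(t+m-1)},\qquad t=0,\dots,T+1. \tag{9}
$$

We claim that the angles can be chosen so that the state after $t$ accepted inspections is

$$
|\chi_t\rangle=|\psi\rangle_R\,\big[a_t|\Omega\rangle+t\eta\,|n_\psi\rangle\big]. \tag{10}
$$

This is true at $t=0$. Suppose it is true at $t$. By (a) and (b), the part of $|\chi_t\rangle$ on which the rotation acts is

$$
a_t|\psi\rangle|\Omega\rangle+\frac{t\eta}{\sqrt m}\,W|\psi\rangle .
$$

Equation (9) gives $a_t^2-a_{t+1}^2=(2t+m)\eta^2$, and so the two plane vectors

$$
\Big(a_t,\ \frac{t\eta}{\sqrt m}\Big)\qquad\text{and}\qquad\Big(a_{t+1},\ \frac{(t+m)\eta}{\sqrt m}\Big)
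$$

have the same length. Let $\theta_t$ be the angle that carries the first into the second. Then

$$
U(\theta_t)|\chi_t\rangle=|\psi\rangle_R\big[a_{t+1}|\Omega\rangle+t\eta|n_\psi\rangle\big]+\sqrt m\,\eta\,W|\psi\rangle . \tag{11}
$$

Projecting $R$ onto $|\psi\rangle$ and using (c) produces $|\chi_{t+1}\rangle$, which proves the claim.

The bank's projection supplies the amplitude for $|n_\psi\rangle$, in increments of $\eta$. The price is the rejected part of the last term of Eq. (11), whose probability is only

$$
m\eta^2\Big(1-\frac1m\Big)=(m-1)\eta^2 \tag{12}
$$

per inspection. This is the usual Zeno bargain: the gain is first order in the step and the risk is second order.

Now consider the state $U(\theta_T)|\chi_T\rangle$ after the last rotation. For $0\le q\le1$, its overlap with the unit vector $|\psi\rangle[\sqrt q\,|\Omega\rangle+\sqrt{1-q}\,|n_\psi\rangle]$ is

$$
\sqrt q\;a_{T+1}+\sqrt{1-q}\;(T+1)\eta .
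$$

Choose

$$
p=q+(1-q)\frac{T+1}{T+m},\qquad \eta=\frac{1}{T+m}\sqrt{\frac{1-q}{p}} . \tag{13}
$$

Then $\eta^2(T+1)(T+m)=1-q/p$, so this step size is allowed and $a_{T+1}=\sqrt{q/p}$. The overlap is exactly $\sqrt p$.

For $q=1/d$ the unit vector is $|\psi\rangle|\psi\rangle|\bar\psi\rangle$, by Eq. (4). The counterfeiter presents $R$ and $M$, and both pass with probability at least $p$. For $q=0$ the unit vector is $|e_x\rangle$, and measuring the orthonormal family $\{|e_y\rangle\}$ yields the key with probability $p$. Running the attack on all $N$ sites in parallel, she achieves the right sides of Eqs. (1) and (2).

### 3.3 An Attack on Every Choice of States

Could the bank escape by using other states, perhaps infinitely many? The forgery attack used nothing about $W$ except Eq. (7). Consider instead

$$
W|u\rangle=\frac{d\,|u\rangle_M|\Omega\rangle_{R\bar M}-|u\rangle_R|\Omega\rangle_{M\bar M}}{\sqrt{d^2-1}} . \tag{14}
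$$

The overlap of $|u\rangle_R|\Omega\rangle_{M\bar M}$ with $|v\rangle_M|\Omega\rangle_{R\bar M}$ is $\langle u|v\rangle/d$, from which (a) follows. Combining this overlap with Eq. (4), the overlap of $|u\rangle_M|\Omega\rangle_{R\bar M}$ with $|\psi\rangle|n_\psi\rangle$ is $\langle u|\psi\rangle\sqrt{d-1}/d$. This gives (b) with $m=d+1$. Finally ${}_R\langle\psi|\Omega\rangle_{R\bar M}=|\bar\psi\rangle/\sqrt d$, which gives (c) with $m=d+1$.

These identities hold for *every* $|\psi\rangle$. Hence any note that is a product of $N$ pure $d$-level states, however they are chosen, can be forged with probability at least

$$
\left[\frac{T+2}{T+d+1}\right]^N . \tag{15}
$$

For qubits, $O(N)$ inspections thus produce a second note. The earlier attack on arbitrary qubit states [7] uses $O(N^5\ln^2N)$ inspections, although it also delivers a classical description of the note.

The quantity in brackets is Werner's optimal fidelity for making $T+2$ copies of an unknown state out of $T+1$ [13]. His machine receives all its inputs at once. Ours reaches the same fidelity with two sites of memory, while surrendering each output before the next input arrives.

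## 4. Why No Attack Can Do Better

We now allow the counterfeiter any strategy, including one that entangles all the sites. The idea is to find a quantity that starts at one, never increases, and bounds her final success. The use of an operator on the space of keys for this purpose comes from the adversary method of query complexity, in particular Špalek's multiplicative version [14]. The work here lies in finding an operator for which nothing is lost.

### 4.1 Measuring What the Counterfeiter Knows

It costs nothing to be more general. Let a site be prepared in $|\psi_x\rangle$ with probability $\pi_x>0$, for any finite ensemble satisfying

$$
\sum_x\pi_x|\psi_x\rangle\langle\psi_x|=\hat I/d. \tag{16}
$$

Let $\mathcal K$ be the space of complex functions of $x$, with inner product $\sum_x\pi_x\,g(x)^*h(x)$. For a single site, the counterfeiter's state $|\Phi(x)\rangle\in\mathcal H$ depends on the key, and we regard the whole family as one vector $\Phi\in\mathcal K\otimes\mathcal H$. Her operations act on $\mathcal H$ alone, because she does not know $x$. Operators on $\mathcal K$ are understood to act as the identity on all other factors.

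Before any inspection, her state depends linearly on $|\psi_x\rangle$. By Eq. (16), the orthogonal projector onto the linear functions $x\mapsto\langle u|\psi_x\rangle$ is

$$
(\Pi g)(x)=d\sum_y\pi_y\,c_{yx}\,g(y). \tag{17}
$$

Any weight outside the range of $\Pi$ must have been acquired from the bank.

For a family of unit vectors $|\tau_x\rangle$, define the isometry $J_\tau$ by $(J_\tau g)(x)=g(x)|\tau_x\rangle$. Then $J_\tau J_\tau^\dagger$ is the projector that tests for $|\tau_x\rangle$ when the key is $x$. The operator $K_\tau=J_\tau^\dagger\Pi J_\tau$ on $\mathcal K$ has its spectrum in $[0,1]$, and its matrix is

$$
(K_\tau)_{xy}=d\,\pi_y\,c_{yx}\,\langle\tau_x|\tau_y\rangle. \tag{18}
$$

We write $J$ and $K$ for the case $\tau_x=\psi_x$, which describes an inspection. From now on $\tau$ denotes the final target: $|\psi_x\rangle|\psi_x\rangle$ in the forgery game, or the classical label $|x\rangle$ in the key game.

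Only two numbers will matter. The first is any $\kappa>0$ such that each eigenvalue of $K$ either equals 1 or is at most $\kappa$. The second is $f=\|K_\tau\|$.

Fix $s>0$, and define

$$
s_t=s+\kappa t,\qquad \Gamma_t=\hat I+\frac{\hat I-\Pi}{s_t},\qquad \Gamma_t^{-1}=\hat I-\frac{\hat I-\Pi}{s_t+1}. \tag{19}
$$

The operator $\Gamma_t$ gives extra weight to what the counterfeiter has learned, at a rate that falls as the game goes on.

We will use one elementary fact twice. For $\Gamma>0$ and any $B$,

$$
B^\dagger B\le\Gamma\iff\|B\,\Gamma^{-1}B^\dagger\|\le1, \tag{20}
$$

since both sides say that $\|B\Gamma^{-1/2}\|\le1$.

### 4.2 The Effect of One Inspection

An accepted inspection maps $\Phi$ to $JJ^\dagger\Phi$. We claim that

$$
JJ^\dagger\,\Gamma_{t+1}\,JJ^\dagger\le\Gamma_t . \tag{21}
$$

The left side is $B^\dagger B$ with $B=(J^\dagger\Gamma_{t+1}J)^{1/2}J^\dagger$. Both of the operators

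$$
J^\dagger\Gamma_{t+1}J=\hat I+\frac{\hat I-K}{s_t+\kappa},\qquad J^\dagger\Gamma_t^{-1}J=\hat I-\frac{\hat I-K}{s_t+1}
$$

are functions of $K$, so $B\Gamma_t^{-1}B^\dagger$ is simply their product. On an eigenvector of $K$ with eigenvalue $\lambda$, this product equals

$$
\frac{(s_t+\kappa+1-\lambda)(s_t+\lambda)}{(s_t+\kappa)(s_t+1)}=1-\frac{(1-\lambda)(\kappa-\lambda)}{(s_t+\kappa)(s_t+1)} . \tag{22}
$$

This is at most one both for $\lambda=1$ and for $\lambda\le\kappa$. Equation (21) now follows from Eq. (20).

### 4.3 The Final Test and the Full Banknote

For the final test we compute

$$
p_s\equiv\|J_\tau^\dagger\Gamma_T^{-1}J_\tau\|=\left\|\hat I-\frac{\hat I-K_\tau}{s_T+1}\right\|=1-\frac{1-f}{s_T+1}.
$$

Applying Eq. (20) with $B=J_\tau^\dagger/\sqrt{p_s}$ gives

$$
J_\tau J_\tau^\dagger\le p_s\,\Gamma_T. \tag{23}
$$

For a note with $N$ sites, the key space is $\mathcal K^{\otimes N}$. An inspection is $(JJ^\dagger)^{\otimes N}$ and the final test is $(J_\tau J_\tau^\dagger)^{\otimes N}$. Since $0\le A\le A'$ implies $A^{\otimes N}\le A'^{\otimes N}$, Eqs. (21) and (23) remain true for the $N$th tensor powers.

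Let $\Phi_t$ be the state after $t$ accepted inspections, and put

$$
G_t=\langle\Phi_t|\Gamma_t^{\otimes N}|\Phi_t\rangle .
$$

The initial state is linear in each $|\psi_{x_i}\rangle$, so it lies in the range of $\Pi^{\otimes N}$ and $G_0=1$.

An operation $V$ of the counterfeiter acts on $\mathcal H$ alone. It leaves the expectation of $\Gamma_t^{\otimes N}$ unchanged if it is an isometry, and cannot increase it if merely $V^\dagger V\le\hat I$. Together with Eq. (21) this gives $G_{t+1}\le G_t$. By Eq. (23), her probability of winning is at most $p_s^NG_T\le p_s^N$.

Letting $s\to0$, we conclude that every strategy obeys

$$
P\le\left[1-\frac{1-f}{1+\kappa T}\right]^N. \tag{24}
$$

Here $f$ controls the security of a note that is used once, and $\kappa$ controls how quickly that security wears out.

### 4.4 Mutually Unbiased Bases

It remains to evaluate the two numbers when $\pi_x=1/(md)$. In this case $K_{xy}=|c_{xy}|^2/m$, and the eigenvectors fall into three classes.

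- The constant function has eigenvalue $1$.
- Functions that sum to zero within each basis have eigenvalue $1/m$.
- Functions that are constant within each basis and sum to zero overall have eigenvalue $0$.

These classes span $\mathcal K$, so we may take $\kappa=1/m$.

In the forgery game, Eq. (18) gives

$$
(K_\tau)_{xy}=\frac1m\,|c_{xy}|^2c_{xy}=\frac1m\left[\Big(1-\frac1d\Big)\delta_{xy}+\frac{c_{xy}}d\right]. \tag{25}
$$

The second equality is checked separately for $x=y$, for distinct keys in one basis, and for keys in different bases. By Eq. (3), the largest eigenvalue of the Gram matrix $(c_{xy})$ is $m$. Therefore $1-f=(1-1/d)(1-1/m)$, and Eq. (24) becomes

$$
P\le\left[1-\Big(1-\frac1d\Big)\frac{m-1}{T+m}\right]^N ,
$$

which is the right side of Eq. (1).

In the key game $K_\tau=\hat I/m$, so $f=1/m$ and Eq. (24) becomes the right side of Eq. (2). Both bounds coincide with the attack of Sec. 3. **This proves Eqs. (1) and (2).**

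For $m=d+1$, Eq. (1) also coincides with Eq. (15). A complete set of unbiased bases is therefore an optimal ensemble for every $T$ at once. In particular, six-state money is optimal among all notes made of $N$ unentangled pure qubits.

If entangled notes are allowed, we may regard $n$ qubits as a single site with $d=2^n$. The best achievable forgery probability for pure-state notes is then exactly $(T+2)/(T+2^n+1)$, and a key of $2n+1$ bits is enough to reach it.

> **Problem 1.** Show that the optimal probability of ending with $k\ge2$ valid Wiesner notes is $[(T+1+2^{-\lfloor k/2\rfloor})/(T+2)]^N$. Hint: use Eq. (24) with $\tau_x=\psi_x^{\otimes k}$. For the attack, take $q=2^{-\lfloor k/2\rfloor}$ and compare Gram matrices.

> **Problem 2.** Show that four qubit states forming a regular tetrahedron on the Bloch sphere have $\kappa=1/3$ and $f=2/3$. They are therefore as hard to forge as six-state money for every $T$.

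## 5. Noisy Banknotes and Repair

Real memories decohere, so a practical bank must accept a note with up to $\delta N$ wrong outcomes, for some $\delta>0$. It may also wish to *repair* an accepted note by resetting every site to its correct state. Repair is known to be risky [7], because a counterfeiter can keep $\delta N$ genuine sites at each visit and finish in about $1/\delta$ visits. We will see that about $1/\sqrt\delta$ visits already suffice, and that this is the true limit.

### 5.1 Security Below Threshold

We assume only that the bank treats the sites separately, and that a site with the correct outcome is returned in its correct state. This covers banks that repair and banks that do not. Let $p$ be the single-site value of Eq. (1).

There are $T+2$ tests in all, counting the two final notes. For the analysis, let the game continue even after a rejection, and let $C$ be the set of sites that give the correct outcome in every test.

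For any fixed set $S$ of sites,

$$
\mathrm{Prob}(S\subseteq C)\le p^{|S|}. \tag{26}
$$

To see this, note that a counterfeiter facing a strict bank on $S$ could choose keys for the other sites herself and play the part of the noisy bank on them. The simulation is exact as long as no site of $S$ fails. She wins the strict game precisely when $S\subseteq C$, so Eq. (1) applies.

We now use the standard Chernoff argument for variables obeying a product bound [15]. For $\mu\ge0$,

$$
\big\langle(1+\mu)^{|C|}\big\rangle=\sum_S\mu^{|S|}\,\mathrm{Prob}(S\subseteq C)\le(1+\mu p)^N .
$$

A successful forgery has at most $\delta N$ errors in each test, so it requires $|C|\ge\gamma N$ with $\gamma=1-(T+2)\delta$. Suppose $\gamma>p$. Markov's inequality with $1+\mu=\gamma(1-p)/[p(1-\gamma)]$ then gives

$$
P_{\rm forge}\le\exp\!\Big[-N\,D\big((T+2)\delta\,\big\|\,1-p\big)\Big]\qquad\text{for }\ \delta<\frac{1-p}{T+2}, \tag{27}
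$$

where $D(a\|b)=a\ln\frac ab+(1-a)\ln\frac{1-a}{1-b}$.

### 5.2 Forgery Above Threshold

Against a repairing bank, the counterfeiter runs the attack of Sec. 3.3 on every site, with $m=d+1$ and $q=1/d$. She does not need to know which sites were wrong. Equations (12) and (13) show that a given site fails for the first time in any one of the first $T+1$ tests with the same probability,

$$
d\,\eta^2=\delta_T\equiv\frac{d-1}{(T+2)(T+d+1)} . \tag{28}
$$

What happens to a site after it fails? Suppose the bank's outcome was $|\phi\rangle$, orthogonal to $|\psi\rangle$. By Eqs. (11) and (14), the memory is left in the state $|\psi\rangle_M|\bar\phi\rangle_{\bar M}$.

After repair the three sites are in $|\psi\rangle|\psi\rangle|\bar\phi\rangle$. This state is orthogonal to every $|u\rangle_R|\Omega\rangle_{M\bar M}$ and to every $|u\rangle_M|\Omega\rangle_{R\bar M}$, because $\langle\phi|\psi\rangle=0$. All later rotations therefore leave it alone, and both $R$ and $M$ pass all their remaining tests. A site can fail at most once.

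If a site passes the first $T+1$ tests, its memory lies in the span of $|\Omega\rangle$ and $|\psi\rangle|\bar\psi\rangle$. Passing the last test then projects the memory onto $|\psi\rangle|\bar\psi\rangle$. The probability of no failure at all is thus exactly $p=(T+2)/(T+d+1)$. Since $1-p=(T+2)\delta_T$, the last test also fails with probability $\delta_T$.

In summary, each site independently either never fails or fails in exactly one test, and each test has probability $\delta_T$ of being that one.

For $\delta>\delta_T$, the law of large numbers shows that all $T+2$ tests accept with probability tending to one as $N\to\infty$, whatever states the bank uses.

For $\delta<\delta_T$, the counterfeiter still wins if each test sees exactly $\lfloor\delta N\rfloor$ errors. By Stirling's formula, at fixed $T$ and $\delta$ this multinomial event has probability

$$
\exp\!\Big[-N\,D\big((T+2)\delta\,\big\|\,(T+2)\delta_T\big)+O(\ln N)\Big]. \tag{29}
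$$

For a complete set of bases, this is the same exponent as in Eq. (27). **For such a set and a repairing bank, $\delta_T$ is the exact error threshold, and Eq. (29) gives the exact exponent below it.** No other ensemble has a higher threshold.

For six-state money,

$$
\delta_T=\frac1{(T+2)(T+3)} ,
$$

which reduces at $T=0$ to the value $1/6$ of Ref. [4]. For example, a bank that tolerates 1% errors can safely repair a long note seven times, but not eight.

For Wiesner's four states, our two arguments place the threshold between $1/[2(T+2)^2]$ and $1/[(T+2)(T+3)]$. This fixes its scaling with $T$, but we have not determined its exact value.

## 6. More Forgiving Banks

Suppose first that the bank destroys a rejected note but forgives up to $F$ rejections among the $T$ submissions. Following the guessing argument of Ref. [4], fix the times at which the rejections occur. Testing a register, finding it invalid and discarding it is one branch of the operation of simply discarding it. Each fixed pattern therefore contributes no more than some strategy against the strict bank. There are at most $(T+1)^F$ patterns, so Eq. (1) increases by at most this factor.

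At the other extreme, suppose that the counterfeiter may run the verifier coherently, with no penalty for rejection. A query applies

$$
\mathcal V=\hat I-2\,|\Psi\rangle\langle\Psi|\otimes|{\leftarrow}\rangle\langle{\leftarrow}| \tag{30}
$$

to a note register and an answer qubit, where $|{\leftarrow}\rangle$ is the $-1$ eigenstate of $\sigma^x$. The answer qubit is flipped exactly when the note is valid. Lutomirski's attack [5] breaks Wiesner's scheme with $O(N)$ such queries.

Expand each of the $T$ queries into its two terms. A term containing $k$ projectors has a coefficient of magnitude $2^k$. It describes a strategy with $k$ strict inspections, in which the counterfeiter's operations obey $V^\dagger V\le\hat I$. Section 4.3 allowed for such operations. The triangle inequality and $\sum_k\binom Tk2^k=3^T$ now give, for Wiesner's scheme,

$$
P_{\rm forge}\le9^T\left[\frac{2T+3}{2T+4}\right]^N\le\exp\!\Big[T\ln9-\frac N{2T+4}\Big]. \tag{31}
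$$

For $T\le\sqrt N/3$ this is $e^{-\Omega(\sqrt N)}$.

A matching attack comes from combinatorial group testing. In that problem a hidden subset $A$ has at most $k$ elements, and a query reports whether a chosen set $S$ meets $A$. Belovs [16] proved that $O(\sqrt k)$ quantum queries identify $A$ with probability at least $2/3$.

Let $A$ be the set of qubits prepared in the $\sigma^x$ basis, and let $Z_S$ apply $\sigma^z$ to every qubit in $S$. If $S$ misses $A$, then $Z_S|\Psi\rangle=\pm|\Psi\rangle$. Otherwise $Z_S|\Psi\rangle$ is orthogonal to $|\Psi\rangle$. Hence $Z_S\mathcal VZ_S$ flips the answer qubit precisely when $S$ misses $A$, and in both cases it restores the note exactly.

Controlling $Z_S$ on a register that holds $S$, we obtain one coherent group test from each query. After $O(\sqrt N)$ queries the counterfeiter knows all the bases with probability at least $2/3$, and she reads the rest of the key from her undamaged note.

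The query complexity of forging Wiesner's money is thus $\Theta(\sqrt N)$. The quadratic gap between this and the $\Theta(N)$ strict inspections of Eq. (1) mirrors the one found by Lin and Lin [17] between ordinary and bomb queries to a classical bit string.

## 7. Summary

Returning a valid Wiesner note changes the counterfeiting probability per qubit from $3/4$ to $(2T+3)/(2T+4)$. A machine with two memory qubits per site attains this value, and no strategy exceeds it. The same attack and the same proof solve conjugate coding with any number of unbiased bases, and identify complete sets as optimal. The result lets a bank choose the length of a note, and its error tolerance, according to the number of times it will be used.

The exact noise threshold remains open for incomplete sets of bases, including Wiesner's, and for banks that return noisy notes without repairing them. In both cases Eq. (27) gives a guaranteed safe region.
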